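\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\BMO}{\mathrm{BMO}_*}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\wto}{\rightharpoonup}
\allowdisplaybreaks

\begin{document}
\title[Toeplitz quantization to all orders]{Toeplitz quantization on Fock space:\\ the optimal symbol classes at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B35; Secondary: 30H20, 81S10}
\keywords{Toeplitz operators, Fock space, star product, correspondence principle, mean oscillation, Zygmund class}

\begin{abstract}
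Let $T_f^{(t)}$ be the Toeplitz operator with symbol $f$ on the Fock space with Planck constant $t$. Bauer, Coburn and Hagger identified $\VMO\cap L^\infty$ as the class of bounded symbols whose two semi-commutators with every bounded symbol vanish as $t\to0$. We find the corresponding class at every order $m$ of the semi-classical expansion. A bounded $f$ satisfies
\begin{equation}\tag{$*$}
\Big\|T_f^{(t)}T_{\bar f}^{(t)}-\sum_{j\le m}(-t)^jT_{c_j}^{(t)}\Big\|=o(t^m)
\end{equation}
for some bounded functions $c_j$ if and only if $\partial^\alpha f\in\VMO\cap L^\infty$ for $|\alpha|\le m$. In that case $T_f^{(t)}T_g^{(t)}$ has such an expansion whenever $g$ has $m$ bounded derivatives. The proof rests on an exact formula for the remainder, which gives estimates with optimal constants and also covers unbounded symbols. For commutators we determine the optimal class as well, and it is strictly larger. In particular, a Lipschitz function $f$ satisfies $\frac1{it}[T_f^{(t)},T_g^{(t)}]-T^{(t)}_{\{f,g\}}\to0$ for all Lipschitz $g$ exactly when it is uniformly smooth in the sense of Zygmund.
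\end{abstract}
\maketitle

\section{Introduction}

Toeplitz quantization attaches to a function $f$ on $\C^n$ the Toeplitz operators $T_f^{(t)}$ on a family of Gaussian Fock spaces, where $t>0$ is Planck's constant. Rieffel's notion of deformation quantization \cite{R} asks for three limits as $t\to0$:
\begin{align}
\|T_f^{(t)}\|&\to\|f\|_\infty,\label{R1}\\
\|T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}\|&\to0,\label{R2}\\
\big\|\tfrac1{it}[T_f^{(t)},T_g^{(t)}]-T_{\{f,g\}}^{(t)}\big\|&\to0.\label{R3}
\end{align}
The last two come from the first terms of an expansion. Put
\begin{equation}\label{defR}
C_j(f,g):=\sum_{|\alpha|=j}\frac{\partial^\alpha f\,\db^\alpha g}{\alpha!},\qquad
R_m^{(t)}(f,g):=T_f^{(t)}T_g^{(t)}-\sum_{j=0}^m(-t)^jT^{(t)}_{C_j(f,g)},
\end{equation}
and $D_m^{(t)}(f,g):=R_m^{(t)}(f,g)-R_m^{(t)}(g,f)$. Then \eqref{R2} says that $\|R_0^{(t)}(f,g)\|\to0$. With $\{f,g\}:=i(C_1(f,g)-C_1(g,f))$, condition \eqref{R3} says that $\|D_1^{(t)}(f,g)\|=o(t)$.

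For classes of smooth symbols the three limits are due to Coburn \cite{C} and Borthwick \cite{Bo}. Bauer, Coburn and Hagger \cite{BCH} proved \eqref{R1} for all bounded $f$. They proved \eqref{R2} for bounded $g$ when $f$ is uniformly continuous or lies in $\VMO\cap L^\infty$. Their main theorem states that a bounded $f$ satisfies \eqref{R2} \emph{in both orders} for all bounded $g$ if and only if $f\in\VMO$. Hu and Virtanen \cite[Theorem 6.4]{HuV} allowed more general weights and treated a single order. There the condition is that $\bar f$ belong to a space $\mathrm{VDA}_*$, defined by local distances to holomorphic functions. Qin \cite{Q} has recently solved the analogous problem in Schatten norms.

For \eqref{R3}, and for $R_m^{(t)}$ with $m\ge1$, we know only of sufficient conditions in the literature. Charles and Polterovich \cite{CP} obtained $\|R^{(t)}_m(f,g)\|=O(t^{m+1})$ for $f\in C_b^{2m+2}$, $g\in C_b^{m+1}$, and \eqref{R3} for $f,g\in C^3_b$. Hagger \cite{H} obtained the expansion for symbols with sufficiently many bounded uniformly continuous derivatives.

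Our aim is to give necessary and sufficient conditions at every order $m\ge0$.

\smallskip
(I) \emph{Products} (Theorem \ref{thm:product}). For $f\in L^\infty$, the product $T_f^{(t)}T_g^{(t)}$ has an expansion of order $m$ with bounded coefficients for all $g$ with $\db^\alpha g\in L^\infty$, $|\alpha|\le m$, if and only if $\partial^\alpha f\in\VMO\cap L^\infty$ for $|\alpha|\le m$. An expansion of the single product $T_f^{(t)}T_{\bar f}^{(t)}$ already forces this. Neither the differentiability of $f$ nor the form of the coefficients is assumed.

\smallskip
(II) \emph{Commutators} (Theorem \ref{thm:comm}). For $f$ in the Zygmund class $\Lambda^m\supset W^{m,\infty}$, one has $\|D_m^{(t)}(f,g)\|=o(t^m)$ for all $g\in W^{m,\infty}$ if and only if $f$ lies in the little Zygmund class $\lambda^m$. The limit then holds for all $g\in\Lambda^m$.

\smallskip
The case $m=0$ of (I) contains the main theorem of \cite{BCH}. It shows that one order of the factors suffices, so that the class of Hu and Virtanen is $\VMO\cap L^\infty$ as well. The case $m=1$ of (II) gives the optimal class for \eqref{R3}, the condition left untreated in \cite{BCH}. This class contains functions that are not Lipschitz.

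In place of the Hankel factorization of the semi-commutator we use the identity
\[
R_m^{(t)}(f,g)=(-1)^{m+1}\sum_{|\alpha|>m}\binom{|\alpha|-1}{m}\frac{t^{|\alpha|}}{\alpha!}\,T^{(t)}_{\partial^\alpha f}T^{(t)}_{\db^\alpha g},
\]
in which derivatives are taken as distributions. For $g=\bar f$ all terms have the same sign, and this is the source of the converse statements in (I). For commutators we use instead that $C_j(f,g)-C_j(g,f)$ is a sum of Jacobians, and hence is weakly continuous.

The paper is arranged as follows. Section \ref{sec:not} collects notation and a kernel estimate. Section \ref{sec:rem} proves the identity above and the resulting norm estimates. In Section \ref{sec:vmo} we compare the remainder with the mean oscillation of possibly unbounded symbols. Statements (I) and (II) are proved in Sections \ref{sec:alg} and \ref{sec:comm}. Section \ref{sec:pairs} gives a criterion for individual pairs $(f,g)$. The examples in Section \ref{sec:ex} show that the constants are optimal and that the classes in (I) and (II) differ for every $m$.

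\section{Notation and a kernel estimate}\label{sec:not}

Let $d\mu_t(z)=(\pi t)^{-n}e^{-|z|^2/t}dv(z)$; our $t$ is the $4t$ of \cite{BCH}. We write $L^2_t=L^2(\C^n,\mu_t)$, $H^2_t$ for its subspace of entire functions, and $P^{(t)}$ for the orthogonal projection onto $H_t^2$. The reproducing kernel is $K_w(z)=e^{\langle z,w\rangle/t}$, and $k_w=K_w/\|K_w\|$. The index $t$ is dropped when no confusion can arise. The letter $C$ denotes constants depending only on $n$ and $m$.

We write $\partial_j=\partial/\partial z_j$, $\db_j=\partial/\partial\bar z_j$ and $\Delta=\sum_j\partial_j\db_j$. The symbol $\nabla^j$ stands for the array of all real derivatives of order $j$. The heat transform of a tempered distribution $f\in\mathcal S'$ is $f_t:=f*\mu_t$. It satisfies $\frac{d}{dt}f_t=\Delta f_t$ and $(f_s)_t=f_{s+t}$. For bounded $u$ one has $\|\nabla^ju_s\|_\infty\le C_js^{-j/2}\|u\|_\infty$.

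Let $\mathcal E_t$ be the space of entire functions $h$ for which $|h|e^{-|z|^2/2t}$ decreases faster than every power of $|z|$. For $f\in\mathcal S'$ and $h_1,h_2\in\mathcal E_t$, we define $\langle T_f^{(t)}h_1,h_2\rangle$ by applying $f$ to the Schwartz function $(\pi t)^{-n}h_1\bar h_2e^{-|z|^2/t}$. In particular, $\langle T^{(t)}_fk_z,k_z\rangle=f_t(z)$. For $a\in\C^n$, the unitary map
\[
U:H_t^2\to H_1^2,\qquad Uh(z)=h(a+\sqrt t z)\,e^{-\langle z,a\rangle/\sqrt t-|a|^2/2t},
\]
sends $k_{a+\sqrt tw}$ to a unimodular multiple of $k_w$, and
\begin{equation}\label{scale}
UT_f^{(t)}U^*=T^{(1)}_{f(a+\sqrt t\,\cdot)}.
\end{equation}
The following estimate is essentially that of Berger and Coburn \cite{BC94}.

\begin{lemma}\label{lem:kernel}
For $t=1$ and $f\in\mathcal S'$,
\[
|\langle T_fk_w,k_z\rangle|\le e^{-|z-w|^2/6}\int\big|f_{1/4}\big(\tfrac{z+w}2+x\big)\big|\,d\mu_{3/4}(x).
\]
\end{lemma}

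\begin{proof}
With $\tau=3/4$ we have
\[
e^{-\langle z,w\rangle}\langle T_fK_w,K_z\rangle=(\pi\tau)^{-n}\int f_{1/4}(x)\,e^{-\langle x-z,x-w\rangle/\tau}\,dv(x),
\]
since both sides are entire in $(z,\bar w)$ and equal $f_1(z)$ for $w=z$. The left side has modulus $e^{|z-w|^2/2}|\langle T_fk_w,k_z\rangle|$. On the right, $\operatorname{Re}\langle x-z,x-w\rangle=|x-\frac{z+w}2|^2-\frac14|z-w|^2$.
\end{proof}

Since $f_{1/4}$ grows polynomially, the lemma and the reproducing formula show that $T_f^{(t)}$ maps $\mathcal E_t$ into itself. Products of Toeplitz operators are formed on $\mathcal E_t$, and $\|X\|\in[0,\infty]$ is the operator norm on this dense subspace. For such products, and their linear combinations, the Schur test at $t=1$ reads
\begin{equation}\label{schur}
\|X\|\le\pi^{-n}\int\sup_w|\langle Xk_w,k_{w+z}\rangle|\,dv(z).
\end{equation}

Let $\mathcal P$ consist of the functions $u$ with $(1+|z|)^{-N}u\in L^2(dv)$ for some $N$. For $u\in\mathcal P$ and $h\in\mathcal E_t$ put $H_u^{(t)}h=(I-P^{(t)})(uh)$, and let
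\[
\MO^t(u)(z)=(|u|^2)_t(z)-|u_t(z)|^2=\|(u-u_t(z))k_z\|^2,\qquad
\|u\|_{\BMO^t}=\sup_z\MO^t(u)(z)^{1/2}.
\]
Thus $\|H_u^{(t)}k_z\|^2\le\MO^t(u)(z)$. Differentiating the Gaussian and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{gradBMO}
\sqrt t\,\|\nabla u_t\|_\infty\le C\|u\|_{\BMO^t}.
\end{equation}
Finiteness of $\|u\|_{\BMO^t}$ is independent of $t$ (see \cite[Section 2]{BCH}) and defines the space $\BMO\subset\mathcal P$. On this space we set
\[
\omega(u):=\limsup_{t\to0}\|u\|_{\BMO^t}.
\]
We use three facts from \cite{BCH}, the first of which goes back to \cite{B}.
\begin{itemize}
\item[(F1)] $\|H_u^{(t)}\|\le C\|u\|_{\BMO^t}$ for $u\in\BMO$ and all $t>0$ (Corollary 2.3 there).
\item[(F2)] For bounded $u$, $\omega(u)=0$ if and only if $u\in\VMO$, and these functions form an algebra. Also $\omega(u)=0$ for uniformly continuous $u$ (Theorems 5.7 and 4.5, Proposition 3.3).
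\item[(F3)] For bounded $u$, $u_t\to u$ almost everywhere as $t\to0$ (Theorem 6.2).
\end{itemize}

\section{The remainder of the product expansion}\label{sec:rem}

The starting point is the familiar decomposition of $L_t^2$ into Landau levels, or true poly-Fock spaces \cite{Va}.

\begin{lemma}\label{lem:landau}
For $u,v\in\mathcal P$ and $h_1,h_2\in\mathcal E_t$,
\[
\langle uh_1,vh_2\rangle=\sum_\alpha\frac{t^{|\alpha|}}{\alpha!}\langle T_{\db^\alpha u}h_1,T_{\db^\alpha v}h_2\rangle ,
\]
with absolute convergence. The terms with $\alpha\ne0$ add up to $\langle H_uh_1,H_vh_2\rangle$.
\end{lemma}

\begin{proof}
On polynomials in $z,\bar z$, the operator $b_j=\sqrt t\,\db_j$ has adjoint $b_j^*=t^{-1/2}\bar z_j-\sqrt t\,\partial_j$, and $[b_i,b_j^*]=\delta_{ij}$. The $b_j$ annihilate holomorphic polynomials $p$. Hence the maps $V_\alpha p=(\alpha!)^{-1/2}(b^*)^\alpha p$ extend to isometries $H^2_t\to L^2_t$ with mutually orthogonal ranges. By induction on the degree in $\bar z$, these ranges span all polynomials. So $\sum_\alpha V_\alpha V_\alpha^*=I$, and $V_0V_0^*=P^{(t)}$. Finally,
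\[
\overline{(b^*)^\alpha p}\;e^{-|z|^2/t}=(-\sqrt t\,\db)^\alpha\big(\bar p\,e^{-|z|^2/t}\big).
\]
Since $\db h=0$, this gives $V_\alpha^*(uh)=t^{|\alpha|/2}(\alpha!)^{-1/2}T_{\db^\alpha u}h$ for $h\in\mathcal E_t$.
\end{proof}

Let $\mathcal P_m:=\{g:\db^\beta g\in\mathcal P\text{ for }|\beta|\le m\}$. The remainder \eqref{defR} is defined whenever $\bar f,g\in\mathcal P_m$. Put
\[
S_\ell(f,g):=t^\ell\sum_{|\alpha|=\ell}\frac1{\alpha!}\,T_{\partial^\alpha f}T_{\db^\alpha g}.
\]
Note that $\langle S_\ell(\bar g,g)h,h\rangle=t^\ell\sum_{|\alpha|=\ell}\|T_{\db^\alpha g}h\|^2/\alpha!\ge0$.

\begin{proposition}\label{prop:id}
Let $\bar f,g\in\mathcal P_m$ and $j\le m$. As sesquilinear forms on $\mathcal E_t$,
\begin{align}
t^jT_{C_j(f,g)}&=\sum_{\ell\ge j}\binom\ell jS_\ell(f,g),\label{id1}\\
t^m\sum_{|\beta|=m}\frac1{\beta!}H_{\db^\beta\bar f}^*H_{\db^\beta g}&=\sum_{\ell>m}\binom\ell mS_\ell(f,g),\label{id2}\\
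R_m(f,g)&=(-1)^{m+1}\sum_{\ell>m}\binom{\ell-1}mS_\ell(f,g).\label{id3}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:landau} to $u=\db^\beta g$ and $v=\db^\beta\bar f$, multiply by $t^j/\beta!$, and sum over $|\beta|=j$. For $|\gamma|=\ell$, the coefficient of $T_{\partial^\gamma f}T_{\db^\gamma g}$ is
\[
t^\ell\sum_{|\beta|=j,\ \beta\le\gamma}\frac1{\beta!\,(\gamma-\beta)!}=\frac{t^\ell}{\gamma!}\binom\ell j .
\]
This proves \eqref{id1}. Taking $j=m$ and omitting the terms with $\alpha=0$ proves \eqref{id2}. Since $T_fT_g=S_0(f,g)$ and $\sum_{j\le m}(-1)^j\binom\ell j=(-1)^m\binom{\ell-1}m$ for $\ell\ge1$, formula \eqref{id3} follows from \eqref{id1}.
\end{proof}

The combinatorics is that of the Bonferroni inequalities. To state the consequences, let
\[
\eta^{(t)}_m(g)^2:=\sup_{h\in\mathcal E_t,\ \|h\|=1}\ \sum_{|\beta|=m}\frac1{\beta!}\|H^{(t)}_{\db^\beta g}h\|^2 .
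\]

\begin{theorem}\label{thm:est}
Let $\bar f,g\in\mathcal P_m$ and $t>0$. Then
\begin{itemize}
\item[(a)] $\|R_m(f,g)\|^2\le\|R_m(f,\bar f)\|\,\|R_m(\bar g,g)\|$;
\item[(b)] $\dfrac{t^m}{m+1}\,\eta_m(g)^2\le\|R_m(\bar g,g)\|\le t^m\eta_m(g)^2$;
\item[(c)] $\|R_m(\bar g,g)\|\le t^{m+1}\big\|\sum_{|\alpha|=m+1}|\db^\alpha g|^2/\alpha!\big\|_\infty$ if $g\in\mathcal P_{m+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
The Cauchy--Schwarz inequality, applied in \eqref{id3}, gives
\begin{equation}\label{CS}
|\langle R_m(f,g)h_1,h_2\rangle|^2\le|\langle R_m(\bar g,g)h_1,h_1\rangle|\,|\langle R_m(f,\bar f)h_2,h_2\rangle|,
\end{equation}
and hence (a). The form $(-1)^{m+1}R_m(\bar g,g)$ is positive. For $\ell>m$ we have
\[
\frac1{m+1}\binom\ell m\le\binom{\ell-1}m\le\binom\ell m\qquad\text{and}\qquad\binom{\ell-1}m\le\binom\ell{m+1}.
\]
Comparing \eqref{id3} with \eqref{id2} gives (b). Comparing it with \eqref{id1} for $j=m+1$ gives (c).
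\end{proof}

By (a) and (c), the bound $O(t^{m+1})$ of \cite{CP} holds as soon as the derivatives $\partial^\alpha f$ and $\db^\alpha g$ of order $m+1$ are bounded, with a constant that is optimal in every dimension (Example (A)).

\section{Derivatives of vanishing mean oscillation}\label{sec:vmo}

At a fixed $t$, the mean oscillation of $u$ is controlled by $H_u$ and $H_{\bar u}$ together. In the limit $t\to0$, one of the two is enough. This is a semi-classical counterpart of the Berger--Coburn phenomenon \cite{BC87}; compare \cite{HaV,HuV} for compactness and \cite{Q} for Schatten norms.

\begin{proposition}\label{prop:oneside}
For $u\in\BMO$ one has $\omega(u)\le C\limsup_{t\to0}\|H_u^{(t)}\|$.
\end{proposition}

\begin{proof}
Fix $\tau>0$ and let $\eta=\sup_{s\le\tau}\|H_u^{(s)}\|$, which we may assume to be finite. For $s\le\tau$, Lemma \ref{lem:landau} gives
\[
s\,|\db_ju_s(z)|^2\le s\,\|T^{(s)}_{\db_ju}k_z\|^2\le\|H_u^{(s)}k_z\|^2\le\eta^2 .
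\]
As $\nabla\Delta u_s=\sum_j\nabla\partial_j(\db_ju_{s/2})_{s/2}$, it follows that $\|\nabla\Delta u_s\|_\infty\le C\eta s^{-3/2}$. We integrate the heat equation from $t$ to $\tau$ and obtain
\[
\sqrt t\,\|\nabla u_t\|_\infty\le\sqrt t\,\|\nabla u_\tau\|_\infty+C\eta .
\]
By \eqref{gradBMO} the first term on the right tends to $0$ with $t$. Since $\tau$ is arbitrary, it remains to show that
\begin{equation}\label{MOsplit}
\MO^t(u)(z)\le\|H_u^{(t)}\|^2+Ct\,\|\nabla u_{t/4}\|_\infty^2 .
\end{equation}
By \eqref{scale} we may take $t=1$ and $z=0$. After subtracting a constant we may also assume $u_1(0)=0$. Then $\MO^1(u)(0)=\|H_uk_0\|^2+\|T_uk_0\|^2$. Let $L=\|\nabla u_{1/4}\|_\infty$. Since $\int u_{1/4}\,d\mu_{3/4}=0$, we have $|u_{1/4}(x)|\le CL(1+|x|)$. Lemma \ref{lem:kernel} yields $|\langle T_uk_0,k_z\rangle|\le CL(1+|z|)e^{-|z|^2/6}$. Hence $\|T_uk_0\|\le CL$, which proves \eqref{MOsplit}.
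\end{proof}

Let $\mathcal B_m$ be the set of $g\in\mathcal P_m$ with $\db^\alpha g\in\BMO$ for $|\alpha|=m$. For such $g$ put $\omega_m(g):=\max_{|\alpha|=m}\omega(\db^\alpha g)$.

\begin{theorem}\label{thm:vmo}
Let $\bar f\in\mathcal B_m$. Then
\[
C^{-1}\omega_m(\bar f)^2\le\limsup_{t\to0}\,t^{-m}\|R_m^{(t)}(f,\bar f)\|\le C\,\omega_m(\bar f)^2 .
\]
If $\omega_m(\bar f)=0$, then $\|R_m^{(t)}(f,g)\|=o(t^m)$ for every $g\in\mathcal B_m$ with $\omega_m(g)<\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:est}(b), the quantity $t^{-m}\|R_m(f,\bar f)\|$ is comparable with $\max_{|\alpha|=m}\|H_{\db^\alpha\bar f}\|^2$. The upper bound now follows from (F1), and the lower bound from Proposition \ref{prop:oneside}. Theorem \ref{thm:est}(a) gives the last assertion.
\end{proof}

For $m=0$ this replaces the two sufficient conditions of \cite{BCH}, uniform continuity and $\VMO\cap L^\infty$, by one condition that is also necessary. Some hypothesis like $\bar f\in\mathcal B_m$ is needed: for $f=z_1^m\bar z_1^2$ the remainder \eqref{id3} is zero, while $\partial_1^mf$ has unbounded mean oscillation.

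\section{Quantization algebras of higher order}\label{sec:alg}

Let $f,g\in L^\infty$. We say that $T_fT_g$ has an \emph{expansion of order $m$} if there are $c_0,\dots,c_m\in L^\infty$ with
\[
\Big\|T_f^{(t)}T_g^{(t)}-\sum_{j\le m}(-t)^jT_{c_j}^{(t)}\Big\|=o(t^m)\qquad(t\to0).
\]
The coefficients are unique, as one sees by taking Berezin transforms and using (F3). Put
\begin{align*}
\mathcal G_m&:=\{g:\db^\alpha g\in L^\infty\text{ for }|\alpha|\le m\},\\
\mathcal A_m&:=\{f\in L^\infty:T_fT_g\text{ has an expansion of order $m$ for all }g\in\mathcal G_m\}.
\end{align*}
The characters $e_\xi(z)=e^{\langle z,\xi\rangle-\langle\xi,z\rangle}$, $\xi\in\C^n$, belong to $\mathcal G_m$.

\begin{lemma}\label{lem:waves}
Let $f\in L^\infty$. If $T_fT_{e_\xi}$ has an expansion of order $m$ for every $\xi$, then $\bar f\in\mathcal G_m$.
\end{lemma}

\begin{proof}
Fix $\xi$ and write the coefficients as $c_j=e_\xi a_j$. From $T_{e_\xi}K_z=e^{-\langle\xi,z\rangle-t|\xi|^2}K_{z+t\xi}$ we obtain
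\[
\langle T_fT_{e_\xi}k_z,k_z\rangle=e_\xi(z)\,e^{-t|\xi|^2}\int f(z+x)e^{\langle x,\xi\rangle}d\mu_t(x).
\]
Also $\langle T_{c_j}k_z,k_z\rangle=e_\xi(z)\int a_j(z+x)e_\xi(x)\,d\mu_t(x)$. After division by $e_\xi(z)$, these are Fourier multipliers applied to $f$ and to $a_j$. On $e_\zeta$ they act as multiplication by $e^{t\langle\xi,\zeta\rangle}\sigma_t(\zeta)$ and $\sigma_t(\zeta)$ respectively, where $\sigma_t(\zeta)=e^{-t|\zeta+\xi|^2}$.

We take the Fourier transform of the expansion with respect to the characters $e_\zeta$ and test it against $\varphi/\sigma_t$, where $\varphi\in C_c^\infty$. These test functions stay bounded in $\mathcal S$ as $t\to0$. Therefore
\[
e^{t\langle\xi,\zeta\rangle}\hat f=\sum_{j\le m}(-t)^j\hat a_j+o(t^m)\qquad\text{in }\mathcal D'.
\]
Now $\langle\xi,\zeta\rangle$ is the symbol of $\sum_i\xi_i\partial_i$. Comparing coefficients gives $(\sum_i\xi_i\partial_i)^jf=(-1)^jj!\,a_j\in L^\infty$ for $j\le m$. Polarization in $\xi$ finishes the proof.
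\end{proof}

\begin{theorem}\label{thm:product}
For $m\ge0$ and $f\in L^\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $\partial^\alpha f\in\VMO\cap L^\infty$ for all $|\alpha|\le m$;
\item[(ii)] $f\in\mathcal A_m$;
\item[(iii)] $T_fT_{\bar f}$ has an expansion of order $m$.
\end{itemize}
In this case $\|R_m^{(t)}(f,g)\|=o(t^m)$ for all $g\in\mathcal G_m$. The set $\mathcal A_m$ is an algebra.
\end{theorem}

\begin{proof}
Under (i), Theorem \ref{thm:vmo} and (F2) give $\|R_m(f,g)\|=o(t^m)$ for $g\in\mathcal G_m$, and the functions $C_j(f,g)$ are bounded. So (ii) holds. By Lemma \ref{lem:waves}, (ii) allows the choice $g=\bar f$, and this is (iii).

Assume (iii), with coefficients $c_j$. We show by induction on $j\le m$ that $\bar f\in\mathcal G_j$ and $c_j=C_j(f,\bar f)$. Suppose this is known for all smaller indices. If $j=0$, then $\bar f\in\mathcal G_0$ by assumption. If $j\ge1$, then $\|R_{j-1}(f,\bar f)\|=O(t^j)$. Keeping only the term $\ell=j$ in \eqref{id3}, we find
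\[
\sum_{|\alpha|=j}\frac{|(\partial^\alpha f)_t(z)|^2}{\alpha!}\le t^{-j}\langle S_j(f,\bar f)k_z,k_z\rangle\le t^{-j}\|R_{j-1}(f,\bar f)\|=O(1),
\]
uniformly in $z$. Letting $t\to0$ shows that $\bar f\in\mathcal G_j$. Hence $d_j:=c_j-C_j(f,\bar f)$ is bounded, and
\[
R_j(f,\bar f)=(-t)^jT_{d_j}+o(t^j).
\]
By \eqref{id2} and \eqref{id3},
\[
t^{-j}|\langle R_j(f,\bar f)k_z,k_z\rangle|\le\sum_{|\beta|=j}\frac1{\beta!}\MO^t(\partial^\beta f)(z).
\]
The right side tends to $0$ almost everywhere, by (F3) applied to $\partial^\beta f$ and $|\partial^\beta f|^2$. So $(d_j)_t\to0$ almost everywhere, and $d_j=0$ by (F3). This completes the induction.

We now know that $\|R_j(f,\bar f)\|=o(t^j)$ for each $j\le m$. Theorem \ref{thm:vmo} and (F2) give (i). The last assertion follows from (i), (F2) and the Leibniz rule.
\end{proof}

Passing to adjoints gives the statement for $f$ as right factor, with $\db^\alpha f$ in place of $\partial^\alpha f$.

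\section{Commutators and Zygmund classes}\label{sec:comm}

For $f\in\mathcal S'$ let
\[
[f]_{t}:=\sup_{0<s\le t}\sqrt s\,\|\nabla^{m+1}f_s\|_\infty ,
\]
and define
\[
\Lambda^m:=\{f:[f]_1<\infty\},\qquad\lambda^m:=\{f\in\Lambda^m:[f]_t\to0\text{ as }t\to0\}.
\]
These are the Zygmund class of order $m$ and its little version, with no boundedness required of $f$ itself. Since $[f]_t\le C\|\nabla^mf\|_\infty$, we have $W^{m,\infty}\subset\Lambda^m$. We equip $\Lambda^m$ with the norm
\[
\|f\|_\Lambda:=[f]_1+\sum_{j\le m}|\nabla^jf_1(0)|.
\]
The heat transform is bijective on polynomials of degree $\le m$. So we can \emph{normalize} $f$, that is, subtract such a polynomial to achieve $\|f\|_\Lambda=[f]_1$. We write $f^\nu\wto f$ if the sequence $(f^\nu)$ is bounded in $\Lambda^m$ and converges to $f$ in $\mathcal S'$. In that case $f\in\Lambda^m$, and all derivatives of $f^\nu_s$ converge pointwise for each $s>0$. For instance, $f_\varepsilon\wto f$ as $\varepsilon\to0$. Put $\rho(z)=(1+|z|)^{m+1}$.

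\begin{lemma}\label{lem:growth}
If $\|f\|_\Lambda\le1$ and $0<s\le1$, then
\[
|\nabla^mf_s|\le C\rho\log(e/s),\qquad|\nabla^jf_s|\le C\rho\quad(j<m).
\]
Every bounded sequence in $\Lambda^m$ has a subsequence that converges in the sense of $\wto$.
\end{lemma}

\begin{proof}
For $s=1$ use Taylor's formula. In general,
\[
\nabla^jf_s=\nabla^jf_1-\int_s^1\nabla^j\Delta f_\sigma\,d\sigma .
\]
We have $\|\nabla^{m+1}f_\sigma\|_\infty\le\sigma^{-1/2}$, and therefore $\|\nabla^{m+2}f_\sigma\|_\infty\le C/\sigma$. The bounds follow by downward induction on $j$. Together with $f=f_1-\Delta\int_0^1f_s\,ds$, they show that bounded subsets of $\Lambda^m$ are bounded in $\mathcal S'$. Such sets are relatively sequentially compact in $\mathcal S'$.
\end{proof}

Let $B_j(f,g):=C_j(f,g)-C_j(g,f)$. For $f,g\in\Lambda^m$ the two terms of $B_m(f,g)$ need not make sense separately. Their difference does, for the same reason as the Jacobian of H\"older maps; see \cite{BN}.

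\begin{lemma}\label{lem:jac}
Let $f,g\in\Lambda^m$ and $1\le j\le m$. The limit $B_j(f,g):=\lim_{s\to0}B_j(f_s,g_s)$ exists in $\mathcal S'$, and
\[
|\langle B_j(f,g),\varphi\rangle|\le C\|f\|_\Lambda\|g\|_\Lambda\int\rho^2(|\varphi|+|\nabla\varphi|)\,dv\qquad(\varphi\in\mathcal S).
\]
If $f^\nu\wto f$ and $g^\nu\wto g$, then $B_j(f^\nu,g^\nu)\to B_j(f,g)$ in $\mathcal S'$.
\end{lemma}

\begin{proof}
Let $a,b$ be smooth with polynomially bounded derivatives. On functions of $(x,y)\in\C^n\times\C^n$ consider $L=\sum_i\partial_{x_i}\db_{y_i}$ and $M=\sum_i\db_{x_i}\partial_{y_i}$. Then $j!\,B_j(a,b)$ is the restriction to $x=y$ of
\[
(L^j-M^j)\,a(x)b(y)=(L-M)\sum_{i<j}L^iM^{j-1-i}\,a(x)b(y).
\]
So $B_j(a,b)$ is a linear combination of terms $B_1(a',b')$, where $a'$ and $b'$ are derivatives of $a$ and $b$ of order $j-1$. Integration by parts gives $\int B_1(a',b')\varphi\,dv=\int a'B_1(b',\varphi)\,dv$. Hence $\langle B_j(a,b),\varphi\rangle$ is the integral of a fixed trilinear expression in $\nabla^{j-1}a$, $\nabla^jb$ and $\nabla\varphi$.

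By the heat equation,
\[
\langle B_j(f_s,g_s),\varphi\rangle=\langle B_j(f_1,g_1),\varphi\rangle-\int_s^1\big\langle B_j(\Delta f_\sigma,g_\sigma)-B_j(\Delta g_\sigma,f_\sigma),\varphi\big\rangle\,d\sigma .
\]
Write the last pairing in the trilinear form just described. By Lemma \ref{lem:growth}, its integrand is at most
\[
C\|f\|_\Lambda\|g\|_\Lambda\,\sigma^{-1/2}\log(e/\sigma)\,\rho^2|\nabla\varphi| ,
\]
which is integrable over $(0,1)\times\C^n$. All assertions follow by dominated convergence.
\end{proof}

If the derivatives of $f$ and $g$ up to order $j$ lie in $\mathcal P$, the limit is the usual function $B_j(f,g)$. We may therefore extend the definition of $D_m$ to $f,g\in\Lambda^m$ by
\[
D_m^{(t)}(f,g):=[T_f^{(t)},T_g^{(t)}]-\sum_{j=1}^m(-t)^jT^{(t)}_{B_j(f,g)} .
\]

\begin{proposition}\label{prop:D}
Let $t=1$ and $f,g\in\Lambda^m$.
\begin{itemize}
\item[(a)] If $f^\nu\wto f$ and $g^\nu\wto g$, then $\langle D_m(f^\nu,g^\nu)k_w,k_z\rangle\to\langle D_m(f,g)k_w,k_z\rangle$ for all $z,w$.
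\item[(b)] $D_m(f,p)=0$ for polynomials $p$ of degree $\le m$, and $D_m(f,\bar z^\alpha)=(-1)^{m+1}T_{\partial^\alpha f}$ for $|\alpha|=m+1$.
\item[(c)] $|\langle D_m(f,g)k_w,k_z\rangle|\le C[f]_1[g]_1\,e^{-|z-w|^2/13}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\|f\|_\Lambda,\|g\|_\Lambda\le1$, and let $u$ be one of $f$, $g$, $B_j(f,g)$. Lemmas \ref{lem:growth} and \ref{lem:jac} give $|u_{1/4}|\le C\rho^2$. By Lemma \ref{lem:kernel},
\[
|\langle T_uk_w,k_z\rangle|\le C(1+|z|+|w|)^{2m+2}e^{-|z-w|^2/6}.
\]
We insert this in
\[
\langle T_fT_gk_w,k_z\rangle=\pi^{-n}\int\langle T_fk_x,k_z\rangle\langle T_gk_w,k_x\rangle\,dv(x)
\]
and in the same formula for $T_gT_f$. Dominated convergence and Lemma \ref{lem:jac} prove (a). Since $|z-x|^2+|x|^2=2|x-z/2|^2+|z|^2/2$, we also obtain
\begin{equation}\label{at0}
|\langle D_m(f,g)k_0,k_z\rangle|\le C\|f\|_\Lambda\|g\|_\Lambda\,e^{-|z|^2/13}.
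\end{equation}
For $f_\varepsilon$ in place of $f$, part (b) is read off from \eqref{id3}. By (a) we may let $\varepsilon\to0$. For (c), translate $w$ to the origin using \eqref{scale}. Then normalize $f$ and $g$, which by (b) does not change $D_m(f,g)$, and apply \eqref{at0}.
\end{proof}

\begin{theorem}\label{thm:comm}
Let $m\ge0$. For $f,g\in\Lambda^m$ and $0<t\le1$,
\begin{equation}\label{Dest}
\|D_m^{(t)}(f,g)\|\le Ct^m[f]_t[g]_t .
\end{equation}
For $f\in\Lambda^m$ the following are equivalent:
\begin{itemize}
\item[(i)] $f\in\lambda^m$;
\item[(ii)] $\|D_m^{(t)}(f,g)\|=o(t^m)$ for all $g\in\Lambda^m$;
\item[(iii)] $\|D_m^{(t)}(f,g)\|=o(t^m)$ for all $g\in W^{m,\infty}$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $f^{a,t}:=t^{-m/2}f(a+\sqrt t\,\cdot)$. Then $[f^{a,t}]_s=[f]_{st}$, and by \eqref{scale}
\begin{equation}\label{Dscale}
t^{-m}\,UD_m^{(t)}(f,g)U^*=D_m^{(1)}(f^{a,t},g^{a,t}).
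\end{equation}
So \eqref{Dest} follows from Proposition \ref{prop:D}(c) and \eqref{schur}. This gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Now let $f\in\Lambda^m\setminus\lambda^m$. We construct a function $g$ that violates (iii).

\emph{Step 1: a blow-up of $f$.} There are $\varepsilon>0$, $t_\nu\to0$ and $z_\nu\in\C^n$ with $\sqrt{t_\nu}\,|\nabla^{m+1}f_{t_\nu}(z_\nu)|\ge\varepsilon$. Let $F^\nu$ be the normalization of $f^{z_\nu,t_\nu}$. Along a subsequence, $F^\nu\wto F$. The limit satisfies
\[
|\nabla^{m+1}F_1(0)|\ge\varepsilon,\qquad\|\nabla^{m+1}F_s\|_\infty\le[f]_1\,s^{-1/2}\quad\text{for all }s>0.
\]
Suppose that $\partial^\alpha F=0$ for all $|\alpha|=m+1$. Then $\Delta^{m+1}F=0$, so $\hat F$ is supported at the origin and $F$ is a polynomial. Thus $\nabla^{m+1}F_s(0)$ is a polynomial in $s$ that tends to $0$ as $s\to\infty$. It must vanish identically, which is false at $s=1$.

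Hence $(\partial^\alpha F)_1(a)\ne0$ for some $|\alpha|=m+1$ and some $a\in\C^n$. Define
\[
\Phi(G):=\langle D_m^{(1)}(F,G)k_a,k_a\rangle\qquad(G\in\Lambda^m).
\]
By Proposition \ref{prop:D}, $\Phi$ is continuous for $\wto$, vanishes on polynomials of degree $\le m$, and satisfies $\Phi(\bar z^\alpha)\neq0$.

\emph{Step 2: a test function.} Let $\chi\in C_c^\infty$ be equal to $1$ near $0$. As $r\to\infty$ we have $\chi(\cdot/r)\bar z^\alpha\wto\bar z^\alpha$, since the derivatives of order $m+1$ stay bounded. So $\Phi(G)\ne0$ for some $G\in C_c^\infty$.

Passing to a subsequence, we may assume that $z_\nu\to z_\infty\in\C^n\cup\{\infty\}$. If $z_\infty$ is finite, we may also assume that $(z_\infty-z_\nu)/\sqrt{t_\nu}\to w\in\C^n\cup\{\infty\}$. If $w$ is finite too, we modify $G$ as follows. Let $q$ be $G$ minus its Taylor polynomial of degree $m-1$ at $w$ (so $q=G$ if $m=0$). As $\delta\to0$, the functions $\chi((\cdot-w)/\delta)\,q$ stay bounded in $W^{m,\infty}$ and tend to $0$ in $\mathcal S'$. Subtracting one of them from $G$, we keep $\Phi(G)\ne0$ and achieve $\nabla^mG=0$ near $w$.

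In all cases, the compact sets $E_\nu:=z_\nu+\sqrt{t_\nu}\operatorname{supp}\nabla^mG$ converge to $z_\infty$ and do not contain $z_\infty$ for large $\nu$. After thinning out and renumbering, we may therefore assume that $t_\nu\le t_{\nu-1}/\nu$, and that both $E_\nu$ and the ball $B(z_\nu,\nu\sqrt{t_\nu})$ are disjoint from $E_1,\dots,E_{\nu-1}$.

\emph{Step 3: the symbol $g$.} Put
\[
g(z):=\sum_\nu t_\nu^{m/2}\,G\Big(\frac{z-z_\nu}{\sqrt{t_\nu}}\Big).
\]
The series of derivatives of order $<m$ converge uniformly. The derivatives of order $m$ of the terms are uniformly bounded and have disjoint supports. So $g\in W^{m,\infty}$.

Consider $\nabla^mg^{z_\nu,t_\nu}$. The $\nu$-th term contributes $\nabla^mG$, and the earlier terms vanish on $B(0,\nu)$. The later terms are supported on a set whose measure is at most a constant times $\sum_{i>\nu}(t_i/t_\nu)^n$, which tends to $0$. Hence $\nabla^mg^{z_\nu,t_\nu}\to\nabla^mG$ boundedly and in $L^1_{\mathrm{loc}}$.

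Let $G^\nu$ be the normalization of $g^{z_\nu,t_\nu}$. By Lemma \ref{lem:growth}, a subsequence converges in the sense of $\wto$. The limit has the same derivatives of order $m+1$ as $G$, so it differs from $G$ by a polynomial of degree $\le m$. Along this subsequence, \eqref{Dscale} and Proposition \ref{prop:D} give
\[
t_\nu^{-m}\|D_m^{(t_\nu)}(f,g)\|\ge|\langle D_m^{(1)}(F^\nu,G^\nu)k_a,k_a\rangle|\longrightarrow|\Phi(G)|>0 .\qedhere
\]
\end{proof}

We record the two lowest orders separately. The condition in part (b) is the smoothness condition of Zygmund \cite{Z}.

\begin{corollary}\label{cor:dirac}
\textup{(a)} A bounded function $f$ satisfies $\|[T_f^{(t)},T_g^{(t)}]\|\to0$ for all $g\in L^\infty$ if and only if $\sqrt t\,\|\nabla f_t\|_\infty\to0$.

\textup{(b)} A Lipschitz function $f$ satisfies \eqref{R3} for all Lipschitz $g$ if and only if
\[
\sup_z|f(z+y)+f(z-y)-2f(z)|=o(|y|)\qquad(y\to0).
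\]
\end{corollary}

\begin{proof}
Part (a) is the case $m=0$. For (b), take $m=1$ and denote the supremum by $\delta(y)$. We must show that $f\in\lambda^1$ if and only if $\delta(y)=o(|y|)$. The heat equation gives $\|f-f_s\|_\infty\le C\sqrt s\,[f]_s$. Taking $s=|y|^2$ and applying Taylor's formula to $f_s$, we get $\delta(y)\le C|y|\,[f]_{|y|^2}$.

Conversely, the second derivatives of the Gaussian are even and have integral $0$. Therefore
\[
\sqrt s\,\|\nabla^2f_s\|_\infty\le C\int s^{-1/2}\delta(\sqrt s\,y)\,(1+|y|^2)\,d\mu_1(y).
\]
Since $\delta(y)\le2|y|\,\|\nabla f\|_\infty$, dominated convergence applies.
\end{proof}

By \eqref{gradBMO}, the condition in (b) holds when $\nabla f\in\VMO\cap L^\infty$, and in particular when $\nabla f$ is bounded and uniformly continuous.

\section{Individual pairs of symbols}\label{sec:pairs}

For a given pair, the remainder may be small although neither symbol lies in the classes above. The next result is a semi-classical version of the Berezin transform test for compactness \cite{BI}.

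\begin{proposition}\label{prop:pairs}
Let $f,g\in W^{m,\infty}$, and let $X^{(t)}$ be $t^{-m}R^{(t)}_m(f,g)$ or $t^{-m}D^{(t)}_m(f,g)$. Then $\|X^{(t)}\|\to0$ if and only if $\sup_z|\langle X^{(t)}k_z,k_z\rangle|\to0$. In particular, $\|R_m^{(t)}(f,g)\|=o(t^m)$ provided that
\begin{equation}\label{local}
\sup_z\ \MO^t(\partial^\alpha f)(z)\,\MO^t(\db^\beta g)(z)\to0\qquad\text{for all }|\alpha|=|\beta|=m .
\end{equation}
\end{proposition}

\begin{proof}
We first show that, with $A$ independent of $t$,
\begin{equation}\label{offdiag}
|\langle X^{(t)}k_w,k_{w+\sqrt tz}\rangle|\le Ae^{-|z|^2/13}.
\end{equation}
It suffices to treat $R_m$. Pass to $f^{w,t}$ and $g^{w,t}$, and subtract their Taylor polynomials of degree $m-1$ at $0$. By \eqref{id3} this does not change $R_m^{(1)}$. The new symbols and their products $C_j$ are $O(\rho^2)$, uniformly in $w$ and $t$. So the proof of \eqref{at0} applies.

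Suppose that the Berezin transforms tend to $0$ uniformly. Take any $t_\nu\to0$ and $w_\nu\in\C^n$, and let $Y_\nu=UX^{(t_\nu)}U^*$, with $a=w_\nu$ in \eqref{scale}. The functions $\langle Y_\nu K_w,K_z\rangle$ are entire in $(z,\bar w)$, are locally bounded by \eqref{offdiag}, and tend to $0$ for $w=z$. By Montel's theorem and the identity theorem they tend to $0$ everywhere. So for each fixed $z$ the left side of \eqref{offdiag} tends to $0$ uniformly in $w$. Now \eqref{schur} and dominated convergence give $\|X^{(t)}\|\to0$. The converse is trivial.

Finally, \eqref{local} implies the condition on the Berezin transform by \eqref{CS}, \eqref{id2} and \eqref{id3}.
\end{proof}

\section{Examples}\label{sec:ex}

\noindent
{\bf (A):} The constants in Theorem \ref{thm:est} cannot be improved. For $g=\bar z^\alpha$ with $|\alpha|=m+1$, only $\ell=m+1$ contributes to \eqref{id3}, and $R_m(\bar g,g)=(-t)^{m+1}\alpha!\,I$. This gives equality in (c) and in the lower bound of (b). For $g=e_\xi$ and $\theta=t|\xi|^2$ one has $S_\ell(\bar g,g)=e^{-\theta}\frac{\theta^\ell}{\ell!}I$. The ratio of the two sides of the upper bound in (b) tends to $1$ as $\theta\to\infty$.

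\medskip
\noindent
{\bf (B):} Let $x=\operatorname{Re}z_1$ and $f=\sum_{j\ge1}j^{-1/2}2^{-j}\cos(2^jx)$. Then
\[
\sqrt s\,\|\nabla^2f_s\|_\infty\le\sum_jj^{-1/2}\,2^j\sqrt s\,e^{-4^js/4}\to0\qquad(s\to0),
\]
so $f\in\lambda^1$. By Parseval's identity, $\nabla f$ is not even locally square integrable. Nevertheless, \eqref{R3} holds for this $f$ and every $g\in\Lambda^1$, with the Poisson bracket defined by Lemma \ref{lem:jac}.

\medskip
\noindent
{\bf (C):} For every $m$ there is an $f\in W^{m,\infty}$ that lies in $\lambda^m$ but not in $\mathcal A_m$. Functions of this kind are classical (compare \cite{K}); we give a construction with Riesz products. Split the positive integers into consecutive blocks $J_1,J_2,\dots$ with $\#J_N=N$. Let $\psi$ be a Schwartz function on $\mathbb R$ with $\psi(0)=1$ and spectrum in $[-1,1]$. Put
\[
v_N(x)=\prod_{j\in J_N}\big(1+iN^{-1/2}\cos4^jx\big)-1,\qquad u(x)=\sum_N\psi(x-N^2)\,v_N(x).
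\]
All partial products have modulus at most $\sqrt e$, so $u$ is bounded. Over a period, $v_N$ has mean $0$ and mean square $(1+\frac1{2N})^N-1\ge\frac12$. The periods tend to $0$, and $u=v_N+o(1)$ on a period interval starting at $N^2$. Hence $u\notin\VMO$.

Telescoping the products gives $u=\sum_jw_j$. Here $w_j$ has spectrum in $\{4^{j-1}\le|\xi|\le2\cdot4^j\}$, and $\|w_j\|_\infty=O(N^{-1/2})$ for $j\in J_N$. The standard multiplier estimates on an annulus yield, with some $c>0$,
\[
\sqrt s\,\|u_s'\|_\infty\le C\sum_j\|w_j\|_\infty\,4^j\sqrt s\,e^{-c16^js}\to0\qquad(s\to0).
\]
They also give $\|(d/dx)^{-r}w_j\|_\infty\le C4^{-jr}\|w_j\|_\infty$ for $r\le m$. So $f:=\sum_j(d/dx)^{-m}w_j$, regarded as a function of $x=\operatorname{Re}z_1$, lies in $W^{m,\infty}\cap\lambda^m$, while $\partial_1^mf=2^{-m}u\notin\VMO$. All commutators of $T_f$ with symbols in $W^{m,\infty}$ thus have the expected expansion of order $m$, although $T_fT_{\bar f}$ has no such expansion.

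\medskip
\noindent
{\bf Remark.} Theorems \ref{thm:product} and \ref{thm:comm} describe completely the symbols that work with every second symbol of the given regularity. For a single pair we have only the criterion of Proposition \ref{prop:pairs}. Condition \eqref{local} is not necessary in general: for $n\ge2$, the remainder \eqref{id3} vanishes whenever $f$ depends only on $z_1$ and $g$ only on $z_2$. We have not found a characterization of the pairs satisfying \eqref{R2} in terms of oscillation alone, in the spirit of the Axler--Chang--Sarason--Volberg theorem on the Hardy space. Even for $n=1$ we do not know whether $T_f^{(t)}T_g^{(t)}=T_{fg}^{(t)}$ for all $t>0$ forces one of the bounded symbols $f,g$ to be constant.

\end{document}
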